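# Inhomogeneous long-range percolation on ergodic point sets: the giant component and continuity in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mönch proved that inhomogeneous long-range percolation in the weak decay regime has local clusters of size $n^{d-o(1)}$ whenever it percolates. He also proved that its percolation function is continuous when $d\ge2$ and the vertex process has finite range, and left $d=1$ open. We prove a law of large numbers for the largest cluster, continuity of the percolation function, and transience of the infinite cluster, in every dimension and for every stationary ergodic vertex process. We also replace the polynomial weak decay condition by a logarithmic one. For finite-range processes we obtain the stretched exponential bound that Mönch conjectured.

## 1. Introduction

### The model

Let $d\ge1$ and $\Lambda_n=[0,n)^d$. A *cube of side $n$* is an integer translate of $\Lambda_n$, where $n\in\mathbb N$.

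Let $\eta$ be a simple point process on $\mathbb R^d$ or on $\mathbb Z^d$ that is stationary and ergodic under the corresponding translations. Its intensity is finite, and we normalise it so that $0<\mathbb E|\eta\cap\Lambda_1|\le1$.

A *kernel* is a measurable function $\pi:(0,1)^2\times(0,\infty)\to[0,1]$ that is symmetric in the first two arguments and non-increasing in each argument. Give every $x\in\eta$ a mark $s_x$ and every pair a variable $U_{xy}$, all independent and uniform on $(0,1)$. The graph $G$ has vertex set $\eta$, and $xy$ is an edge when
$$U_{xy}\le\pi(s_x,s_y,|x-y|).$$
This is the model of [M], with $\pi=1-e^{-\varphi}$. As there, we assume throughout that $G$ is almost surely locally finite. We use the standard fact that independent marking preserves ergodicity.

Write $G[A]$ for the subgraph induced by $\eta\cap A$, and $\mathcal C_x$ for the cluster of $x$ in $G$. Let $L_1(n)\ge L_2(n)$ be the two largest cluster sizes in $G[\Lambda_n]$. Put
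$$\theta=\theta(\pi)=\mathbb E\,\#\{x\in\eta\cap\Lambda_1:|\mathcal C_x|=\infty\}.$$
At unit intensity this is the usual percolation probability.

For $a,p\in[0,1]$ define
$$\pi_{a,p}(s,t,r)=p\,\pi(s/a,t/a,r)\quad\text{if }s,t<a,\qquad \pi_{a,p}=0\quad\text{otherwise}.$$
This kernel describes site percolation with parameter $a$ together with bond percolation with parameter $p$ on $G$. Deleted sites are kept as isolated vertices.

### The hypothesis

For $0<K<n^d$ let
$$I(n,K)=n^{2d}\int_0^1\!\!\int_0^1\pi\big(s\vee Kn^{-d},\,t\vee Kn^{-d},\,\sqrt d\,n\big)\,ds\,dt,$$
$$\Psi(n)=\sup\{K\in(0,n^d):I(n,K)\ge K\},\qquad\sup\emptyset=0.$$
For kernels that do not depend on the marks, $\Psi(n)=\min\{n^d,n^{2d}\pi(\sqrt d\,n)\}$. Our hypothesis is
$$\liminf_{n\to\infty}\frac{\Psi(n)}{(\log n)^7}>0.\tag{H}$$

The weak decay condition $\bar\delta_{\rm eff}(0+)<2$ of [M] implies the much stronger bound $\Psi(n)\ge n^c$, for some $c>0$ and all large $n$. Indeed, it provides $\mu\in(0,1)$ and $\epsilon>0$ such that, for large $r$ and $u=r^{d(\mu-1)}$,
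$$\int_u^1\!\int_u^1\varphi(s,t,r)\,ds\,dt\ge r^{-d(2-\epsilon)}.$$
Take $r=\sqrt d\,n$ and $K=un^d\asymp n^{d\mu}$. If $\varphi(u,u,r)\le1$, then $\pi\ge\varphi/2$ on the domain of integration, so $I(n,K)\ge c'n^{d\epsilon}$. Otherwise $I(n,K)\ge K^2/2$. Since $I$ is non-increasing in $K$, we have $\Psi(n)\ge\min\{K,I(n,K)\}$, and the claim follows.

### Previous results

Under weak decay, Mönch [M] proved:

1. If $\eta$ is positively correlated and $\theta>0$, then $\mathbb P(L_1(n)>n^{\lambda d})\to1$ for every $\lambda<1$.
2. If $d\ge2$ and $\eta$ has finite range, then $p\mapsto\theta(\pi_{1,p})$ is continuous, and percolation survives the removal of all sufficiently long edges.
3. If $\eta$ is Poisson or a Bernoulli subset of $\mathbb Z^d$, then the infinite cluster is transient.

Continuity for $d=1$ is left open in [M, Remark 2.5]. That paper also conjectures a stretched exponential bound for the existence of a cluster of linear size.

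Jorritsma, Komjáthy and Mitsche [JKM] then proved the law of large numbers and lower-tail large deviation bounds for $L_1(n)$, improving on Biskup [Bi]. Their results concern Poisson or lattice vertices, a parametric family of power-law kernels, and parameters strictly above criticality.

For independent edges on $\mathbb Z^d$, continuity is due to Berger [Be] when $\pi(r)\ge cr^{-2d+\epsilon}$, and Hutchcroft [Hu] made it quantitative. Moreno Alonso and Komjáthy [MK] proved continuity and locality for such power laws on transitive graphs of polynomial growth. Pei [P] proved continuity for $d\ge2$ in the opposite regime, $\liminf_n n^d\sum_{|x|>n}\pi(|x|)=0$.

### New results

**Theorem 1.** *Let $d\ge1$, let $\eta$ be any stationary ergodic process as above, and assume* (H).

*(a) There is almost surely at most one infinite cluster, and*
$$\mathbb E\big|n^{-d}L_1(n)-\theta\big|\to0,\qquad n^{-d}\,\mathbb EL_2(n)\to0.$$

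*(b) For every $\ell\in\mathbb N$,*
$$\theta\ \ge\ \ell^{-d}\,\mathbb E\max_{\mathcal C}|\mathcal C\cap\Lambda_\ell|-\kappa(\ell)-\varepsilon(\ell).$$
*The maximum is over the clusters of $G$, and*
$$\kappa(\ell)=\ell^{-d}\,\mathbb E\big(|\eta\cap\Lambda_\ell|-\ell^d\big)_+,\qquad\varepsilon(\ell)=A_d\sum_{k\ge1}\Psi(2^k\ell)^{-3/20},$$
*where $A_d$ depends only on $d$. Both error terms tend to $0$ as $\ell\to\infty$.*

*(c) The map $(a,p)\mapsto\theta(\pi_{a,p})$ is continuous on $[0,1]^2$. More generally, $\theta(\pi_j)\to\theta(\pi)$ for any kernels $\pi_j$ such that:*

- *$\pi_j(\cdot,\cdot,r)\to\pi(\cdot,\cdot,r)$ in $L^1((0,1)^2)$ for every $r$;*
- *$\pi$ and all $\pi_j$ are bounded by one kernel whose graph is locally finite;*
- *the associated functions $\Psi_j$ are such that $\inf_j\Psi_j$ satisfies* (H).

**Theorem 2.** *Under the assumptions of Theorem 1, if $\theta>0$ then the infinite cluster is almost surely transient.*

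We say that $\eta$ has *finite range* if, for some $R_0$, its restrictions to any two sets at distance greater than $R_0$ are independent.

**Theorem 3.** *Assume* (H), *let $\eta$ have finite range, and let $0<\rho<\theta$. There are $c,C>0$ such that the following hold.*

*(a) For all large $n$,*
$$\mathbb P(L_1(n)<\rho n^d)\le\exp\big(-c\max\{\Psi(n),n^{d-1}\}\big).$$

*(b) If $d\ge2$, then $\theta(\pi\mathbf 1_{\{r\le R\}})\to\theta(\pi)$ as $R\to\infty$.*

*(c) If $\eta$ is Poisson, then $\mathbb P(L_1(n)<\rho n^d)\ge e^{-C\Xi(n)}$ for all large $n$, where*
$$\Xi(n)=\sum_{0\le k\le\log_2n}(n2^{-k})^{d-1}\big(\Psi(2^k)+2\big).$$

Theorem 1(c) settles the one-dimensional problem of [M]. For example, consider the soft Boolean model on a Poisson process on the line,
$$\pi=1\wedge\Big(\frac{\beta}{(s\wedge t)^\gamma r}\Big)^{\delta},\qquad\delta>2,\qquad\frac{\delta-1}{\delta}<\gamma<\frac{\delta}{\delta+1}.$$
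It has weak decay and $0<\beta_c<\infty$ (see [GLM]). We obtain that it has no infinite cluster at $\beta_c$.

Theorems 1 and 2 need no correlation inequality and no mixing of $\eta$. Even for independent edges on $\mathbb Z^d$, they cover kernels such as $r^{-2d}(\log r)^7$, which lie outside all the results above.

Part (b) of Theorem 1 is quantitative at criticality. Suppose that weak decay holds, that $\eta$ is Poisson or a subset of $\mathbb Z^d$, and that $\theta=0$. Then $\kappa(\ell)\le\ell^{-d/2}$, so $\mathbb E\max_{\mathcal C}|\mathcal C\cap\Lambda_\ell|=O(\ell^{d-c})$ for some $c>0$.

Theorem 3(a) proves the conjectured stretched exponential bound for every weakly decaying kernel. If $\Psi(n)\asymp n^\alpha(\log n)^j$ with $\alpha>0$ and $\alpha\ne d-1$, then $\Xi(n)\asymp\max\{\Psi(n),n^{d-1}\}$. For Poisson vertices the speed is then exact, including its logarithmic factor.

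Hypothesis (H) cannot be replaced by any constant lower bound on $\Psi$. On $\mathbb Z$, the kernel $1-e^{-\beta/r^2}$ has $\Psi(n)\to\beta$, and its percolation function is discontinuous for all large $\beta$ [NS, AN]. We do not claim that the exponent $7$ is optimal, and we do not decide whether $\Psi\to\infty$ suffices.

### Method

We show that the largest clusters in the $2^d$ subcubes of a cube belong to a single cluster, up to a small expected loss (Lemma 8). The estimate holds for every deterministic vertex set and needs no increase of any parameter. We can therefore sum it over scales by linearity of expectation, with no independence between cubes. The main obstacle is that a large cluster might avoid the vertices with small marks, which carry the long edges. Lemma 7 rules this out.

Starting from small cubes whose vertices are connected outside the cube is an idea of Berger [Be], also used in [M]. The covariance bound in Lemma 8 is related to the uniqueness arguments of [AKN, ABS]. No result of [M] is used.

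## 2. Preliminaries

Since $I$ is non-increasing in $K$,
$$I(n,K)\ge\Psi(n)\quad\text{if }K<\Psi(n),\qquad I(n,K)<K\quad\text{if }K>\Psi(n).\tag{1}$$
A change of variables shows that the kernel $\pi_{a,p}$ has $I_{a,p}(n,aK)=pa^2I(n,K)$. For $K<pa\Psi(n)$ this exceeds $aK$, by (1). Hence
$$\Psi_{a,p}(n)\ge pa^2\Psi(n).\tag{2}$$

Given $n$ and $0<K<\Psi(n)$, we write
$$N=n^d,\qquad u_*=K/N,\qquad I=I(n,K),\qquad w_{xy}=\pi(s_x\vee u_*,s_y\vee u_*,\sqrt d\,n).$$
Then $I\ge K$ and $\mathbb Ew_{xy}=I/N^2$. If $x,y$ lie in one cube of side $n$, then $w_{xy}\le\pi(s_x,s_y,|x-y|)$.

Call a finite vertex set $A$ *$b$-regular* if
$$\#\{x\in A:s_x\le v\}\ge bv|A|\qquad\text{for all }v\in[u_*,1).$$
Let $f\ge0$ be non-increasing on $(0,1)$ and constant on $(0,u_*]$. Every non-empty set $\{f>h\}$ is an initial interval containing $(0,u_*]$. Integrating over $h$ gives $\sum_{x\in A}f(s_x)\ge b|A|\int_0^1f$ whenever $A$ is $b$-regular. Applying this in each variable, we get for disjoint $b$-regular sets $A,B$
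$$\sum_{x\in A,\,y\in B}w_{xy}\ge b^2\,\frac{|A||B|}{N^2}\,I.\tag{3}$$

The next lemma is a variant of the connection estimate in [M].

**Lemma 4.** *Let $A,B$ be fixed disjoint finite sets, each of size at least $\xi n^d$, where $0<\xi\le1$. Give their elements independent uniform marks. Suppose that, given the marks, the pairs $xy\in A\times B$ are joined independently with probability at least $\pi(s_x,s_y,\sqrt d\,n)$. Then*
$$\mathbb P(\text{no edge joins $A$ to $B$})\le5\exp(-\xi^2\Psi(n)/16).$$

*Proof.* It suffices to prove the bound with any $K<\Psi(n)$ in place of $\Psi(n)$. It is trivial if $\xi K<8$, so assume $\xi K\ge8$.

By Chernoff's bound, the probability that fewer than $u|A|/2$ marks of $A$ are at most $u$ is at most $e^{-u|A|/8}$. Apply this to all $u=2^ju_*<1$ with $j\ge0$. It follows that $A$ is $\frac14$-regular except with probability at most
$$\sum_{j\ge0}e^{-2^j\xi K/8}\le2e^{-\xi K/8}.$$
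The same holds for $B$. If both sets are regular, (3) bounds the conditional probability of no edge by $e^{-\xi^2K/16}$. ∎

**Lemma 5.** *Let $a_i>0$ with $\sum_ia_i\le1$. Given $\eta$, let $G_i$ be independent graphs on $\eta$, each with its own independent uniform marks $s^i_x$. Suppose that, given these marks, $G_i$ joins the pairs $xy$ independently with probability at most*
$$p_i(xy)\,\pi_{a_i,1}(s^i_x,s^i_y,|x-y|),\qquad\text{where }\sum_ip_i(xy)\le1.$$
*Then the graphs can be coupled so that $\bigcup_iG_i\subseteq G$.*

*Proof.* The variables $\hat s_x=\inf_is^i_x/a_i$ are independent and satisfy $\mathbb P(\hat s_x<v)\le v$. So we can construct independent uniform marks $s_x\le\hat s_x$. Given all the marks, pairs are joined independently in the union, each with probability at most $\pi(s_x,s_y,|x-y|)$. ∎

Uniqueness is a standing assumption in [M]. We check that it follows from (H), by the argument of [BK, GKN].

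**Lemma 6.** *Under* (H), *there is almost surely at most one infinite cluster.*

*Proof.* By ergodicity, the number of infinite clusters is almost surely constant. Fix a cube $B$. By (H) and monotonicity, there is $\sigma\in(0,1)$ with $q=\pi(\sigma,\sigma,\operatorname{diam}B)>0$.

Multiply all marks in $B$ by $\sigma$, and all $U_{xy}$ with $x,y\in B$ by $q$. The law of the new configuration is absolutely continuous with respect to the original law. In particular, the new graph is locally finite. The modification makes $\eta\cap B$ a clique and only adds edges touching $B$, so it adds finitely many edges.

If the number of infinite clusters were finite and at least two, this modification would reduce it with positive probability for large $B$. That is impossible.

Suppose the number is infinite. For large $B$, the modification shows that $B$ is a *trifurcation* with positive probability: $\eta\cap B$ is a clique whose removal splits its cluster into parts of which at least three are infinite. The expected number of trifurcations among the grid translates of $B$ in $\Lambda_n$ is therefore at least $cn^d$.

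Let $\partial_n$ be the set of vertices in $\Lambda_n$ with a neighbour outside $\Lambda_n$. Local finiteness and stationarity give $\mathbb E|\partial_n|=o(n^d)$. At most $|\partial_n|$ trifurcations meet $\partial_n$. Contract each remaining trifurcation to a point in $G[\Lambda_n]$. Each such point separates three vertices of $\partial_n$ in its component from one another.

Take a minimal subforest that preserves all connections among $\partial_n$. Its leaves lie in $\partial_n$, and each contracted point has degree at least three in it. So there are at most $|\partial_n|$ contracted points, and at most $2|\partial_n|$ trifurcations in all. This is a contradiction. ∎

## 3. The merging estimate

In this section $W\subset\mathbb R^d$ is any deterministic finite set, and $H$ is the random graph on $W$ with kernel $\pi$. Let $V\subseteq W$ be a deterministic subset of a cube of side $n$, with $|V|\le N=n^d$. The set $W$ may extend far outside this cube.

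For a cluster $\mathcal C$, put $q_{\mathcal C}=|\mathcal C\cap V|/N$. Given $\tau\in(0,1]$, call $\mathcal C$ *heavy* if $q_{\mathcal C}\ge\tau$. Every graph on $W$ has at most $1/\tau$ heavy clusters.

**Lemma 7.** *Let $8/\tau\le K<\Psi(n)$ and $b=1/(4\log(8/\tau))$. With probability at least $1-2\tau^{-1}e^{-\tau K/8}$, the set $\mathcal C\cap V$ is $b$-regular for every heavy cluster $\mathcal C$ of $H$.*

*Proof.* Fix $u\in(0,\frac12]$. We generate the marks in $V$ as follows. Let $Y\subseteq V$ contain each vertex independently with probability $u$. Independently, sample $s_x^-$ uniformly from $(0,u)$ and $s_x^+$ uniformly from $(u,1)$ for every $x\in V$.

For $Z\subseteq V$, let $H^Z$ be the graph that uses the marks $s^-$ on $Z$ and $s^+$ on $V\setminus Z$. All these graphs use the same marks on $W\setminus V$ and the same variables $U_{xy}$. The family $(H^Z)_Z$ is independent of $Y$ and increasing in $Z$, and we may take $H=H^Y$.

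If $\mathcal C$ is a cluster of $H^Y$ and $Z=\mathcal C\cap Y$, then $\mathcal C$ is also a cluster of $H^Z$. Indeed, the marks on $\mathcal C$ are the same in both graphs, so $\mathcal C$ is connected in $H^Z$. No edge of $H^Z$ leaves $\mathcal C$, because $H^Z\subseteq H^Y$.

Put $z=\tau/8$. It follows that
$$T:=\sum_{\mathcal C\text{ heavy in }H}z^{|\mathcal C\cap Y|}e^{u|\mathcal C\cap V|/2}\le\sum_{Z\subseteq V}\ \sum_{\mathcal C\text{ heavy in }H^Z}\mathbf 1_{\{\mathcal C\cap Y=Z\}}\,z^{|Z|}e^{u|\mathcal C\cap V|/2}.$$
For fixed $\mathcal C$ and $Z$, since $u\le\frac12$,
$$\mathbb P(\mathcal C\cap Y=Z)\le u^{|Z|}(1-u)^{|\mathcal C\cap V|-|Z|}\le(2u)^{|Z|}e^{-u|\mathcal C\cap V|}.$$
Conditioning on $(H^Z)_Z$ therefore gives
$$\mathbb ET\le\tau^{-1}e^{-u\tau N/2}\sum_{Z\subseteq V}(2uz)^{|Z|}\le\tau^{-1}e^{-u\tau N/2+2uzN}=\tau^{-1}e^{-u\tau N/4}.$$
By Markov's inequality, this also bounds $\mathbb P(T\ge1)$. If $T<1$, every heavy cluster satisfies
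$$\#\{x\in\mathcal C\cap V:s_x\le u\}=|\mathcal C\cap Y|\ge\frac{u|\mathcal C\cap V|}{2\log(8/\tau)}=2bu|\mathcal C\cap V|.$$

Apply this to every $u=2^{-i}>u_*/2$ with $i\ge1$. The total failure probability is at most
$$\tau^{-1}\sum_{j\ge0}e^{-2^j\tau K/8}\le2\tau^{-1}e^{-\tau K/8}.$$
For every $v\in[u_*,1)$, one of these values of $u$ lies in $(v/2,v]$. This gives $b$-regularity. ∎

For $A\subseteq W$, let $M(A)=\max_{\mathcal C}|\mathcal C\cap A|$, the maximum being over the clusters of $H$.

**Lemma 8.** *There is a constant $C_d$, depending only on $d$, such that for every deterministic partition $V=V_1\cup\dots\cup V_{2^d}$,*
$$\mathbb EM(V)\ge\sum_i\mathbb EM(V_i)-C_d\,n^d\,\Psi(n)^{-3/20}.$$

*Proof.* Since $\sum_iM(V_i)\le N$, we may assume that $\Psi(n)$ exceeds any given absolute constant. Take $K=\Psi(n)/2$ and $\tau=K^{-1/6}$. Let $\mathcal R$ be the event of Lemma 7.

Choose a cluster $\mathcal C_*$ attaining $M(V)$. Let $D$ be the sum of $q_{\mathcal C}$ over the heavy clusters other than $\mathcal C_*$. A cluster attaining $M(V_i)$ is either $\mathcal C_*$, another heavy cluster, or not heavy. Since the $V_i$ are disjoint,
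$$\sum_iM(V_i)\le M(V)+DN+2^d\tau N.\tag{4}$$
It remains to bound $\mathbb ED$.

Let $X$ be the sum of $w_{xy}$ over the unordered pairs $x,y\in V$ that lie in two distinct heavy clusters. We claim that
$$\tau\,\mathbb EX\le\sqrt I.\tag{5}$$
Consider
$$F(H)=\sum_{\mathcal C}(q_{\mathcal C}-\tau)_+\in[0,1].$$
Adding an edge never decreases $F$. Adding an edge between two distinct heavy clusters increases $F$ by exactly $\tau$.

Condition on the marks $s$. For each pair $e$ in $V$, let $P_e$ be an independent Poisson variable of mean $w_e$. The connection probability of $e$ is at least $w_e\ge1-e^{-w_e}$. We can therefore realise $H$ as the union of $\{e:P_e\ge1\}$ and an independent graph with independent edges.

The Poisson identity $\mathbb E[P_ef(P_e)]=w_e\mathbb Ef(P_e+1)$ and the Cauchy–Schwarz inequality give
$$\tau\,\mathbb E[X\mid s]\le\sum_ew_e\,\mathbb E[F(H+e)-F(H)\mid s]=\operatorname{Cov}\Big(\sum_eP_e,\,F(H)\,\Big|\,s\Big)\le\Big(\sum_ew_e\Big)^{1/2}.$$
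Since $\mathbb E\sum_ew_e\le I$, Jensen's inequality proves (5).

Let $S=\sum_{\mathcal C\text{ heavy}}q_{\mathcal C}$. Then $S\ge D$, and $S-q_{\mathcal C}\ge D$ for every heavy $\mathcal C$. On $\mathcal R$, inequality (3) gives
$$X\ge\frac{b^2I}{2}\sum_{\mathcal C\text{ heavy}}q_{\mathcal C}(S-q_{\mathcal C})\ge\frac{b^2I}{2}D^2.$$
Combining this with (5) and $I\ge K$, we obtain
$$\mathbb E[D^2\mathbf 1_{\mathcal R}]\le\frac{2}{\tau b^2\sqrt I}\le2b^{-2}K^{-1/3}.$$
As $D\le1$,
$$\mathbb ED\le\sqrt2\,b^{-1}K^{-1/6}+2K^{1/6}e^{-K^{5/6}/8}=O(K^{-1/6}\log K).$$
Insert this into (4) and use $3/20<1/6$. ∎

## 4. Proof of Theorem 1

The mean ergodic theorem gives $\kappa(\ell)\to0$. By (H), for large $\ell$,
$$\varepsilon(\ell)\le C\sum_{k\ge1}(k+\log\ell)^{-21/20},$$
which also tends to $0$.

**Upper bound on cluster sizes.** For every $J$,
$$L_1(n)+L_2(n)\le2J+\#\{x\in\eta\cap\Lambda_n:|\mathcal C_x|>J\}.$$
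Apply the mean ergodic theorem and then let $J\to\infty$. This gives
$$\mathbb E\Big(\frac{L_1(n)+L_2(n)}{n^d}-\theta\Big)_+\to0.\tag{6}$$
This step does not use (H).

**Lower bound.** Fix $\ell$. For $n\ge\ell$, choose $j$ with $n\le2^j\ell<2n$. Condition on $\eta$, and use Section 3 with $W=\eta\cap\Lambda_n$ and $H=G[\Lambda_n]$.

In each grid cube $B=\ell z+\Lambda_\ell$, $z\in\mathbb Z^d$, that is contained in $\Lambda_n$, keep the first $\min\{\ell^d,|\eta\cap B|\}$ points in lexicographic order. Let $V$ be the set of all kept points. It depends only on $\eta$.

Subdivide $\Lambda_{2^j\ell}$ dyadically down to side $\ell$. Every cube $Q$ of this subdivision satisfies $|V\cap Q|\le\operatorname{vol}Q$. If $Q$ has side $2^k\ell$ with $k\ge1$, apply Lemma 8 to $V\cap Q$, partitioned according to the $2^d$ children of $Q$. The graph $H$ is the same in every application, so the inequalities telescope. At each level the cubes have total volume at most $(2n)^d$. With $A_d=2^dC_d$, averaging over $\eta$ gives
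$$\mathbb EL_1(n)\ge\sum_B\mathbb EM(V\cap B)-n^d\varepsilon(\ell)\ge\sum_B\mathbb EM(\eta\cap B)-n^d\big(\kappa(\ell)+\varepsilon(\ell)\big).$$

Put $m(\ell)=\ell^{-d}\,\mathbb E\max_{\mathcal C}|\mathcal C\cap\Lambda_\ell|$, using the clusters of $G$. Define $m_R(\ell)$ in the same way, using the clusters of $G$ restricted to the $R$-neighbourhood of $\Lambda_\ell$. By monotone convergence, $m_R(\ell)\uparrow m(\ell)$ as $R\to\infty$.

If $B$ is at distance more than $R$ from the complement of $\Lambda_n$, then $\mathbb EM(\eta\cap B)\ge\ell^dm_R(\ell)$. There are $(1-o(1))(n/\ell)^d$ such cubes. Letting $n\to\infty$ and then $R\to\infty$, we obtain
$$\liminf_{n\to\infty}n^{-d}\,\mathbb EL_1(n)\ge m(\ell)-\kappa(\ell)-\varepsilon(\ell).\tag{7}$$

Together, (6) and (7) prove (b). By Lemma 6, $m(\ell)\ge\theta$. Letting $\ell\to\infty$ in (7) gives $\liminf n^{-d}\,\mathbb EL_1(n)\ge\theta$. With (6), this proves (a).

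**Continuity.** Let $\pi_j$ be as in (c). Construct $G$, the graphs $G_j$, and the locally finite dominating graph $\bar G$ from the same marks and the same variables $U_{xy}$. Given $\eta$, the probability that $G_j$ and $G$ disagree on a given pair tends to $0$. Hence
$$\mathbb P(G_j[A]\ne G[A])\to0\qquad\text{for every bounded }A.\tag{8}$$

Call $x\in\eta\cap\Lambda_1$ *$R$-confined* if $\mathcal C_x$ and all its $\bar G$-neighbours lie in $[-R,R]^d$. If $G_j$ and $G$ agree on this box, an $R$-confined vertex has a finite cluster in $G_j$. By (8) and dominated convergence,
$$\limsup_j\theta(\pi_j)\le\mathbb E\,\#\{x\in\eta\cap\Lambda_1:x\text{ is not $R$-confined}\}.$$
The right side decreases to $\theta(\pi)$ as $R\to\infty$. This upper semicontinuity does not use (H).

For the other direction, let $\varepsilon_*(\ell)$ be the error term computed from $\inf_j\Psi_j$. Let $L_1^{(j)}(\ell)$ be the largest cluster size in $G_j[\Lambda_\ell]$. Part (b) gives
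$$\theta(\pi_j)\ge\ell^{-d}\,\mathbb EL_1^{(j)}(\ell)-\kappa(\ell)-\varepsilon_*(\ell).$$
By (8), $\mathbb EL_1^{(j)}(\ell)\to\mathbb EL_1(\ell)$. Let $j\to\infty$ and then $\ell\to\infty$. Part (a) yields $\liminf_j\theta(\pi_j)\ge\theta(\pi)$.

Finally, the kernels $\pi_{a,p}$ are bounded by $\pi$. For each $r$ they depend continuously on $(a,p)$ in $L^1$, because dilations act continuously on $L^1$. By (2), they satisfy (H) uniformly near any point with $ap>0$, so $\theta$ is continuous there. If $ap=0$, then $\theta(\pi_{a,p})=0$ and upper semicontinuity suffices. ∎

## 5. Proof of Theorem 2

We construct sets of positive density in arbitrarily large cubes whose points are at bounded effective resistance from one another.

On a finite connected graph, let $\nu$ be a signed measure of total mass zero. Write $\|\nu\|^2$ for the least energy $\sum_ef(e)^2$ of a flow $f$ with divergence $\nu$. This is a Hilbert norm, it does not increase when the graph is enlarged, and $\|\delta_x-\delta_y\|^2$ is the effective resistance. For a subset $S$ of one cluster, let $\mu_S$ be the uniform distribution on $S$ and put
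$$\mathcal V(S)=\sum_{x\in S}\|\delta_x-\mu_S\|^2,\qquad\mathcal V(\emptyset)=0.$$

**Independent layers.** By Theorem 1(c), choose $\epsilon\in(0,1)$ with $\theta_0=\theta(\pi_{1-\epsilon,1-\epsilon})>0$. Put
$$a_k=k^{-1.1},\qquad g_k=\lceil k^{1.2}\rceil.$$
Let $k_0$ be large, so that in particular $\sum_{k>k_0}a_k\le\epsilon$. The *level-$k$ cubes* are $2^kz+\Lambda_{2^k}$, $z\in\mathbb Z^d$.

Given $\eta$, take independent graphs $G_k$, $k\ge k_0$, each with its own marks. The graph $G_{k_0}$ has kernel $\pi_{1-\epsilon,1-\epsilon}$. For $k>k_0$, the graph $G_k$ uses only pairs lying in different children of one level-$k$ cube. It joins such a pair with probability
$$\pi_{a_k,\epsilon}(s_x^k,s_y^k,\sqrt d\,2^k),$$
which does not depend on the positions within the children.

Each pair is eligible in at most one layer $k>k_0$. By Lemma 5 we may therefore assume $\bigcup_kG_k\subseteq G$. For a level-$k$ cube $Q$, let $H_Q$ be the restriction of $G_{k_0}\cup\dots\cup G_k$ to $Q$.

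**The sets $S_Q$.** We define $S_Q$ inside one cluster of $H_Q$, with $|S_Q|\le\operatorname{vol}Q$. At level $k_0$, take a largest cluster of $H_Q$ and trim it to at most $\operatorname{vol}Q$ points. Use lexicographic order for ties and for trimming.

At level $k>k_0$, retain those children's sets that have size at least $a_k2^{kd}$, and call them $S_1,S_2,\dots$. Write $g=g_k$. In each $S_i$, choose uniformly at random disjoint subsets $S_i^1,\dots,S_i^g$, each of size $\lfloor a_k2^{kd}/g\rfloor$.

Declare *success* if $G_k$ has an edge between $S_i^h$ and $S_j^h$ for all $i<j$ and all $h\le g$. On success let $S_Q=\bigcup_iS_i$. Otherwise let $S_Q=\emptyset$.

Apply Lemma 4 with $\xi=a_k/(2g_k)$ and kernel $\pi_{a_k,\epsilon}$. By (2) and (H),
$$\xi^2\,\Psi_{a_k,\epsilon}(2^k)\ge c\,k^{-4.4-2.4+7}=c\,k^{0.2}.$$
So the densities $\sigma_k=2^{-kd}\,\mathbb E|S_Q|$ satisfy
$$\sigma_k\ge\sigma_{k-1}-2^da_k-5\cdot4^dg_k\,e^{-ck^{0.2}/16}.$$
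The losses are summable, and $\sigma_{k_0}\to\theta_0$ as $k_0\to\infty$ by Theorem 1(a). Fix $k_0$ so that $\sigma_k\ge\theta_0/2$ for all $k\ge k_0$.

**Resistance estimate.** Let $v_k=2^{-kd}\,\mathbb E\mathcal V(S_Q)$, with $\mathcal V$ computed in $H_Q$. Resistances within a cluster of $H_Q$ are at most $|\eta\cap Q|$, so $v_{k_0}<\infty$.

For $k>k_0$, condition on $\eta$ and on all lower levels, and write $\mathbb E'$ for the conditional expectation. Let $\mu_i=\mu_{S_i}$, and let $\mathcal V_i=\mathcal V(S_i)$, computed in the graph of the corresponding child.

Fix $i<j$. For each $h$, choose $(x_h,y_h)$ uniformly among the $G_k$-edges between $S_i^h$ and $S_j^h$. If there is no such edge, choose it uniformly from $S_i^h\times S_j^h$. Put
$$\bar x=g^{-1}\sum_h\delta_{x_h},\qquad\bar y=g^{-1}\sum_h\delta_{y_h}.$$

The conditional law of this construction is invariant under permutations of $S_i$, and the $x_h$ are distinct. Thus $(x_1,\dots,x_g)$ is a uniform sample without replacement from $S_i$. The vectors $\delta_x-\mu_i$, $x\in S_i$, sum to zero, so distinct members of the sample have non-positive expected inner product. In the norm of the child's graph,
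$$\mathbb E'\|\bar x-\mu_i\|^2\le\frac{\mathcal V_i}{g|S_i|}.$$
The corresponding bound holds for $\bar y$. On success, sending flow $1/g$ along each edge $x_hy_h$ shows that $\|\bar x-\bar y\|^2\le1/g$ in $H_Q$. Hence
$$\mathbb E'\big[\|\mu_i-\mu_j\|^2;\text{ success}\big]\le\frac3g\Big(1+\frac{\mathcal V_i}{|S_i|}+\frac{\mathcal V_j}{|S_j|}\Big).$$

Let $S=\bigcup_iS_i$. On success, the variance decomposition in a Hilbert space and the monotonicity of the norm give
$$\mathcal V(S_Q)\le\sum_i\mathcal V_i+\sum_{i<j}\frac{|S_i||S_j|}{|S|}\,\|\mu_i-\mu_j\|^2.$$
Therefore
$$\mathbb E'\mathcal V(S_Q)\le\sum_i\mathcal V_i+\frac3g\Big(2^{kd}+\sum_i\mathcal V_i\Big),$$
and so $1+v_k\le(1+3/g_k)(1+v_{k-1})$. Since $\sum_k1/g_k<\infty$, we have $v=\sup_kv_k<\infty$.

**Conclusion.** Put $T=1+4v/\theta_0$ and
$$S_Q'=\{x\in S_Q:\|\delta_x-\mu_{S_Q}\|^2\le T\}.$$
Since $|S_Q\setminus S_Q'|\le\mathcal V(S_Q)/T$, we have $\mathbb E|S_Q'|\ge\theta_02^{kd}/4$ at every level $k$.

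Let $B_x$ be the set of vertices $y$ for which $G$ carries a finitely supported unit flow from $x$ to $y$ of energy at most $4T$. Then $S_Q'\subseteq B_x$ for every $x\in S_Q'$.

Suppose the theorem fails. By ergodicity, the infinite cluster is then almost surely recurrent. In a recurrent graph, the resistance from $x$ to the complement of its graph ball of radius $h$ tends to infinity with $h$. By local finiteness, every $B_x$ is therefore finite. For every $J$,
$$|S_Q'|\le J+\#\{x\in\eta\cap Q:|B_x|>J\}.$$
Take expectations, divide by $2^{kd}$, and let $k\to\infty$ and then $J\to\infty$. This gives $\theta_0/4\le0$, a contradiction. ∎

## 6. Proof of Theorem 3

By Theorem 1(c), choose $\epsilon\in(0,1)$ and $\rho'$ with $\rho<\rho'<\theta(\pi_{1-\epsilon,1-\epsilon})$. Choose $\delta\in(0,\frac14)$ with $(1-3\delta)\rho'>\rho$.

**The speed $\Psi(n)$.** As in [JKM], we use a number of subcubes proportional to the desired speed. By Lemma 5, we may assume that $G\supseteq G'\cup G''$, where $G'$ and $G''$ are independent given $\eta$ and have kernels $\pi_{1-\epsilon,1-\epsilon}$ and $\pi_{\epsilon,\epsilon}$.

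For a small constant $\gamma\in(0,1)$, put
$$\ell=\big\lceil n(\gamma\Psi(n))^{-1/d}\big\rceil,\qquad J=\lfloor n/\ell\rfloor^d.$$
Since $\Psi(n)\le n^d$ and $\Psi(n)\to\infty$, for large $n$ we have
$$\ell\ge\gamma^{-1/d},\qquad4^{-d}\gamma\Psi(n)\le J\le\gamma\Psi(n),\qquad J\ell^d\ge(1-\delta)n^d.$$

Consider the $J$ grid cubes $B$ of side $\ell$ in $\Lambda_n$. Call $B$ *good* if $G'[B]$ has a cluster of size at least $\rho'\ell^d$, and select one such cluster. By Theorem 1(a), a cube is bad with probability at most some $q(\gamma)$, which tends to $0$ as $\gamma\to0$.

For small $\gamma$, the cubes within each of the $2^d$ parity classes are independent. The probability that more than $\delta J$ cubes are bad is thus at most
$$2^Jq(\gamma)^{2^{-d}\delta J}\le e^{-J}.$$

Condition on $\eta$ and $G'$, with at most $\delta J$ bad cubes. Any family of at least $\delta J$ good cubes contains at least $\xi n^d$ selected vertices, where $\xi=\delta(1-\delta)\rho'$. By Lemma 4 and (2), the selected vertices of every two disjoint such families are joined by a $G''$-edge, except with probability at most
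$$3^J\cdot5\exp(-\xi^2\epsilon^3\Psi(n)/16).$$
For small $\gamma$ this is at most $5e^{-c\Psi(n)}$.

Suppose all these edges exist, and consider the graph they induce on the good cubes, of which there are at least $3\delta J$. Some component has at least $\delta J$ cubes. Otherwise a union of components would have size in $[\delta J,2\delta J)$ and would be joined to its complement. For the same reason, fewer than $\delta J$ good cubes lie outside this component. Hence
$$L_1(n)\ge(1-2\delta)J\rho'\ell^d>\rho n^d.$$
This proves $\mathbb P(L_1(n)<\rho n^d)\le e^{-c\Psi(n)}$ for large $n$, which gives (a) when $d=1$.

**The speed $n^{d-1}$, and truncation.** Let $d\ge2$. We use two standard results.

- [LSS]: For each $k$ and $q<1$, every $k$-dependent site percolation on $\mathbb Z^d$ whose marginals are sufficiently close to $1$ dominates Bernoulli$(q)$ site percolation.
- [DP]: For $d\ge2$ and $\delta>0$, there are $q<1$ and $c>0$ such that, for large $m$, Bernoulli$(q)$ site percolation on $\{1,\dots,m\}^d$ has a cluster of at least $(1-\delta)m^d$ sites with probability at least $1-e^{-cm^{d-1}}$.

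Now let $\ell$ be a large constant. For a grid cube $B$ of side $\ell$, let $B^+$ be the concentric cube of side $3\ell$. Call $B$ *open* if $G[B]$ has a cluster of size at least $\rho'\ell^d$ and $G[B^+]$ has only one cluster of at least that size.

By Theorem 1(a), $\mathbb P(B\text{ is open})\to1$ as $\ell\to\infty$. For $\ell>R_0$, the field of open cubes is $k$-dependent with $k$ independent of $\ell$. The large clusters of adjacent open cubes $B,B'$ are connected within $B^+$.

Apply the two results to the cubes with $B^+\subseteq\Lambda_n$. For large $n$, with probability at least $1-e^{-cn^{d-1}}$, the graph $G[\Lambda_n]$ has a connected subgraph of size at least
$$(1-\delta)(\lfloor n/\ell\rfloor-2)^d\rho'\ell^d>\rho n^d.$$
This completes (a).

This subgraph uses only edges of length at most $R=3\sqrt d\,\ell$. Applying (6) to the truncated kernel gives $\theta(\pi\mathbf 1_{\{r\le R\}})\ge\rho$. As $\rho<\theta$ was arbitrary, (b) follows.

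**The lower bound.** Let $\eta$ be Poisson. Cut $\Lambda_n$ by parallel hyperplanes into $\lceil2/\rho\rceil$ equal slabs. For $0\le k\le\log_2n$, put
$$r_k=\sqrt d\,2^k,\qquad K_k=\Psi(2^k)+2,\qquad u_k=\min\{1,K_k2^{-kd}\}.$$
Let $Z_k$ be the part of $\Lambda_n$ within distance $2r_k$ of the hyperplanes. Its volume is at most $Cn^{d-1}2^k$.

Let $\mathcal E$ be the event that no marked point lies in $\bigcup_kZ_k\times(0,u_k)$. Then $\mathbb P(\mathcal E)\ge e^{-C\Xi(n)}$. Given $\mathcal E$, the marked points form a Poisson process on the complement of this set. Since $u_0=1$, there are then no vertices in $Z_0$.

On $\mathcal E$, two vertices in different slabs are at a distance in $[r_k,2r_k)$ for some $k$ in our range. Both lie in $Z_k$, so both marks are at least $u_k$, and in particular $u_k<1$. By (1),
$$K_k^2\,\pi(u_k,u_k,r_k)\le I(2^k,K_k)<K_k.$$
Their connection probability is therefore at most $1/K_k\le\frac12$.

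Let $\Sigma$ be the sum of the connection probabilities over all pairs in different slabs. By the Mecke formula,
$$\mathbb E[\Sigma\mid\mathcal E]\le C\sum_{k:\,u_k<1}\operatorname{vol}(Z_k)\,2^{kd}\,2^{-2kd}I(2^k,K_k)\le C'\Xi(n).$$
For large $n$, with conditional probability at least $\frac12$, we have $\Sigma\le4C'\Xi(n)$ and every slab has fewer than $\rho n^d$ vertices. Given such a marked configuration, no edge joins different slabs with probability at least $e^{-2\Sigma}$. In that case $L_1(n)<\rho n^d$, which proves (c). ∎
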